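\documentclass{birkjour}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spec}{spec}
\begin{document}

\title[Distance to singularity and singular vectors]
{Statistical distance to singularity and\\ inference for linear forms of singular\\ vectors under Gaussian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An arbitrary matrix $A$ is observed with i.i.d.\ Gaussian errors of variance $\tau^2$. We ask which statements about its eigenvalues, eigenvectors and singular vectors can be refuted from the data. The basic problem is to distinguish a given matrix $M$ of full column rank from all matrices with a nontrivial kernel. We find its exact threshold. If the least singular value of $M$ is large compared with $\tau$, reliable testing is possible for $\tau\|M^+\|_2<\sqrt2$ and impossible for $\tau\|M^+\|_2>\sqrt2$, where $\|M^+\|_2$ is the Hilbert--Schmidt norm of the pseudoinverse. For square and almost square matrices, the least singular value of the data succeeds for $\tau\|M^+\|_2<1$ without any knowledge of $M$. This gives the limits of inference on eigenvalues and eigenvectors of every square matrix, normal or not.

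We then construct confidence sets for linear forms of singular vectors. Their coverage holds in finite samples for every $A$, with no condition on rank, signal strength or spectral gaps, and no bias has to be estimated. Under a Hilbert--Schmidt gap condition, their width is the best possible at each individual $A$, up to an absolute constant.
\end{abstract}
\maketitle

\section{Introduction and main results}

Spectral methods draw conclusions about a matrix $A$ from a noisy version $\tilde A=A+X$, and these conclusions usually concern eigenvalues or a few components of eigenvectors and singular vectors. Koltchinskii and Xia \cite{KX} proved that, under Gaussian noise, a linear form of an empirical singular vector concentrates around a multiple of its true value, provided that the spectral gap exceeds $2\E\|X\|$. They estimated the multiple from two independent copies of $\tilde A$. Later work gave efficient estimators in principal component analysis \cite{KLN}, limit distributions \cite{BDW}, minimax rates for small gaps \cite{LCPC}, and confidence intervals \cite{CWC,Ag}. These intervals are valid asymptotically, for signals of low rank whose nonzero eigenvalues are well separated and dominate the noise. Asymptotic intervals for the strength of finitely many spikes, including weak ones, are given in \cite{BGS}.

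Less is known for non-normal matrices. Bordenave and Capitaine \cite{BC} showed that the condition $\tau\|(A-zI)^{-1}\|_2<1$ describes the region outside the limiting spectrum of $\tilde A$, under convergence and regularity assumptions on $A$. Wormell \cite{Wo} introduced a sampling pseudospectrum, which for i.i.d.\ noise is built on the same quantity, together with a test for eigenvalues that is asymptotically valid in fixed dimension. Non-asymptotic results on singular values of shifted Gaussian matrices can be found in \cite{BBvH,HSW}.

In this paper we ask what can be inferred when nothing is assumed about $A$, and we measure optimality at each individual matrix. To our knowledge, neither the exact limit of such inference nor confidence sets for linear forms that are valid for all $A$ and have optimal width were known.

We first fix the notation. The relation $K_1\lesssim K_2$ means $K_1\le CK_2$ with an absolute constant $C$; a subscript indicates a parameter on which $C$ may depend. The field $\K$ is $\R$ or $\C$. We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_2$ for the Hilbert--Schmidt norm, $M^*$ for the adjoint, $M^+$ for the Moore--Penrose inverse, $u\otimes v=uv^*$, and
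$$
\Lambda(M)=\begin{pmatrix}0&M\\M^*&0\end{pmatrix}.
$$
A \emph{noise of level $\tau$} is a matrix or a vector with i.i.d.\ centered Gaussian entries in $\K$, circularly symmetric if $\K=\C$, whose absolute second moment is $\tau^2$. The level is assumed to be known. For $M\in\K^{N\times n}$ with $N\ge n$, let $s_1(M)\le\dots\le s_n(M)$ be its singular values in \emph{increasing} order, and put
$$
\kappa(M):=\tau\Big(\sum_{j=1}^n s_j(M)^{-2}\Big)^{1/2}.
$$
We call $M$ \emph{deficient} if $s_1(M)=0$. In that case $\kappa(M)=\infty$, and otherwise $\kappa(M)=\tau\|M^+\|_2$.

Let $X\in\K^{N\times n}$ be a noise of level $\tau$. A test is a measurable map $\varphi:\K^{N\times n}\to[0,1]$, where the value $1$ rejects deficiency. Its size, and the least error that can be achieved at $M$, are
$$
\alpha(\varphi):=\sup_{M_0\ {\rm deficient}}\E\varphi(M_0+X),\qquad
\mathcal R(M):=\inf_\varphi\big[\alpha(\varphi)+1-\E\varphi(M+X)\big].
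$$
By the Eckart--Young theorem, the geometric distance from $M$ to the deficient matrices is $s_1(M)$. Comparison with the nearest deficient matrix shows that $\mathcal R(M)$ can be small only if $s_1(M)/\tau$ is large. Our first result shows that the remaining obstruction is measured by $\kappa(M)$, and locates it exactly.

\begin{thm}\label{sharp}
Let $M\in\K^{N\times n}$, $N\ge n$.

{\rm (i)} If $\kappa(M)>\sqrt2$, then every test of size at most $\alpha\in[0,1]$ satisfies
$$
1-\E\varphi(M+X)\ge(1-\alpha)^2\Big(1-\frac{2}{\kappa(M)^2}\Big).
$$

{\rm (ii)} If $\kappa(M)\le(1-\gamma)\sqrt2$ for some $\gamma\in(0,1)$, then
$$
\mathcal R(M)\lesssim_\gamma\frac{\tau}{s_1(M)}.
$$
\end{thm}

Thus, along any sequence of matrices for which $\kappa(M)$ stays away from $\sqrt2$, we have $\mathcal R(M)\to0$ if and only if $s_1(M)/\tau\to\infty$ and eventually $\kappa(M)<\sqrt2$. The dimensions play no role.

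The test in (ii) is valid for all deficient matrices, but it is designed to have power at one given $M$. The next theorem shows that a single statistic comes within the factor $\sqrt2$ of the threshold for all $M$ at once.

\begin{thm}\label{smin}
Let $M\in\K^{N\times n}$, $N\ge n$.

{\rm (i)} If $M$ is deficient, then $s_1(M+X)$ is stochastically dominated by the norm of a noise vector of level $\tau$ in $\K^{N-n+1}$.

{\rm (ii)} If $\kappa(M)\le1-\gamma$ for some $\gamma\in(0,1)$, then, for all $t>0$, with probability at least $1-e^{-t}$,
$$
s_1(M+X)\ge\frac{\gamma^2}{4}s_1(M)-\tau\big(C_\gamma+\sqrt{2t}\big).
$$
\end{thm}

Part (i) is essentially classical; see Schott \cite{Sch} and, in econometrics, \cite{GKMC}. Part (ii) is a dimension-free substitute for Weyl's inequality, which would subtract $\|X\|\asymp\tau\sqrt N$. For $t\ge1$, the test that rejects when $s_1(M+X)>\tau(\sqrt{N-n+1}+\sqrt{2t})$ has size at most $e^{-t}$. Its power is at least $1-e^{-t}$ as soon as $\kappa(M)\le1-\gamma$ and $s_1(M)\ge C_\gamma\tau\sqrt{N-n+t}$, with a suitable $C_\gamma$.

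Now let $A\in\K^{n\times n}$ be arbitrary, let $z\in\K$, and let $L\neq\{0\}$ be a subspace. The matrix $A$ has an eigenvector in $L$ with eigenvalue $z$ if and only if the restriction $M=(A-zI)|_L$ is deficient. Both theorems apply to this hypothesis, since $\tilde A|_{L^\perp}$ is independent of $\tilde A|_L$ and its law does not involve $M$. The choice $L=x^\perp$ states that the linear form $\langle\cdot,x\rangle$ vanishes on the eigenvector. Taking for $x$ a linear combination of two vectors prescribes a ratio of linear forms. If $z\notin\spec(A)$ and $R=(A-zI)^{-1}$, the formula for the inverse of a compression gives
$$
\kappa\big((A-zI)|_{x^\perp}\big)^2=\tau^2\Big(\|R\|_2^2-\frac{\|RR^*x\|^2}{\|R^*x\|^2}\Big).
$$
Apart from the condition on $s_1(M)/\tau$, the statement can be refuted when this number is below $2$ and cannot be refuted when it is above $2$. For $L=\C^n$ we obtain a confidence set for the whole spectrum.

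\begin{cor}\label{pseudo}
Let $A\in\C^{n\times n}$ and $\tilde A=A+X$, where $X$ is a complex noise of level $\tau$. For $t\ge1$ put $\bar t=t+\log(n+\|A\|/\tau)$ and
$$
\hat S:=\big\{z\in\C:\ s_1(\tilde A-zI)\le\tau\sqrt{t+\log n}\big\}.
$$
Then $\spec(A)\subset\hat S$ with probability at least $1-e^{-t}$. For every $\gamma\in(0,1)$, with probability at least $1-e^{-t}$,
\begin{equation}\label{incl}
\hat S\subset\big\{z:\kappa(A-zI)>1-\gamma\big\}\cup\big\{z:s_1(A-zI)\le C_\gamma\tau\sqrt{\bar t}\,\big\}.
\end{equation}
Conversely, suppose that a set $S(\tilde A)$ contains each eigenvalue with probability at least $1-\alpha$, whatever the matrix $A$ is. Then, for all $A$ and $z$,
$$
\PP\{z\in S(\tilde A)\}\ge(1-\alpha)^2\big(1-2\kappa(A-zI)^{-2}\big).
$$
\end{cor}

The set $\hat S$ is an ordinary pseudospectrum \cite{TE} of $\tilde A$. Its level is close to the size of a single entry of the noise, whereas a deterministic argument requires the level $\|X\|\approx2\tau\sqrt n$. Since $\spec(\tilde A)\subset\hat S$, inclusion \eqref{incl} is also a perturbation bound for the eigenvalues of an arbitrary matrix. For real data, both inclusions apply with level $\sqrt2\tau$ after an independent imaginary noise is added.

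The constants $1$ and $\sqrt2$ describe different phenomena. For $A=0$ we have $\kappa(A-zI)=\tau\sqrt n/|z|$. By the circular law, the eigenvalues of $\tilde A$ fill the disc of radius $\tau\sqrt n$, so the constant $1$ in \eqref{incl} cannot be increased. Nevertheless, a point $z$ can be excluded from the spectrum of $A$ down to $|z|=\tau\sqrt{n/2}$, well inside this disc. We do not know whether a test that is not adapted to $M$ can improve on the constant $1$ for all $M$.

We turn to singular vectors, in the two-sample setting of \cite{KX}. Let $A\in\R^{m\times n}$, and let $\tilde A^1,\tilde A^2$ be independent copies of $\tilde A$. One observation also suffices: adding and subtracting an independent noise of level $\tau$ produces two independent copies with level $\sqrt2\tau$. A \emph{singular triple} $(\sigma,u,v)$ consists of $\sigma>0$ and unit vectors with $Av=\sigma u$, $A^*u=\sigma v$. Fix $x\in\R^m$. As $u$ has no preferred sign, the parameter of interest is $a=|\langle u,x\rangle|$. Right singular vectors are treated by transposition. Put
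$$
Y=\begin{pmatrix}0&\tilde A^1\\(\tilde A^2)^*&0\end{pmatrix},\quad
Q_a=\begin{pmatrix}x\otimes x-a^2I_m&0\\0&0\end{pmatrix},\quad
\cD(S,K)=\begin{pmatrix}S&K\\0&S\end{pmatrix},
$$
where $Y,Q_a,S,K$ are of size $(m+n)\times(m+n)$. For $\sigma>0$ and $a\ge0$ define
$$
T(\sigma,a):=\sup_{\lambda\in\R}s_2\big(\cD(Y-\sigma I,\lambda Q_a)\big),
$$
and let
$$
\cC_t:=\{(\sigma,a):T(\sigma,a)\le\rho_t\},\qquad \rho_t:=\tau(6+\sqrt{2t}).
$$
The use of a non-symmetric arrangement to avoid bias is due to Chen, Cheng and Fan \cite{CCF}. With the identity in place of $Q_a$, the expression for $T$ is Malyshev's formula \cite{Mal} for the distance to matrices with a multiple eigenvalue.

\begin{thm}\label{cover}
For every $A\in\R^{m\times n}$, every singular triple $(\sigma,u,v)$ of $A$, every $x\in\R^m$ and every $t>0$,
$$
\PP\big\{(\sigma,|\langle u,x\rangle|)\in\cC_t\big\}\ge1-e^{-t}.
$$
\end{thm}

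The set $\cC_t$ is a joint confidence set, in which a singular vector is labeled by its singular value. We now describe its size near one singular value. Let $\sigma_1\ge\sigma_2\ge\dots$ be the singular values of $A$, with $\sigma_j=0$ for $j>m\wedge n$. Let $(u_j)_{j\le m}$ and $(v_j)_{j\le n}$ be corresponding orthonormal bases. Fix a simple singular value $\sigma_k>0$. To avoid trivialities, assume that $m\ge2$ and $x\ne0$. Put
$$
B=\Lambda(A),\quad C_k=(B-\sigma_kI)^+,\quad \bar g_k=\|C_k\|^{-1},\quad a_k=|\langle u_k,x\rangle|,
$$
so that $\bar g_k$ is the spectral gap of $\sigma_k$ in $B$. For $j\in J:=\{1,\dots,m\}\setminus\{k\}$, let $d_j=|\sigma_k-\sigma_j|$, and define
$$
d=\min_{j\in J}d_j,\qquad \varsigma^2=\sum_{j\in J}\frac{\langle u_j,x\rangle^2}{d_j^2},\qquad \eta^2=\sum_{j\in J}\frac1{d_j^4},
$$
$$
\omega_t:=\tau\sqrt t\,\varsigma+a_k\tau^2\big(\sqrt t\,\eta+t\,d^{-2}\big).
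$$

\begin{thm}\label{width}
There is an absolute constant $c>0$ with the following property. Suppose that $\tau\|C_k\|_2\le c$ and $1\le t\le c\,\bar g_k^2/\tau^2$. Then, with probability at least $1-2e^{-t}$, all points $(\sigma,a)\in\cC_t$ with $|\sigma-\sigma_k|\le\bar g_k/2$ satisfy
$$
|\sigma-\sigma_k|\lesssim\tau\sqrt t,\qquad |a-a_k|\lesssim\omega_t .
$$
\end{thm}

Since $\|C_k\|_2\le\sqrt{m+n}/\bar g_k$, the gap condition is weaker than that of \cite{KX}, up to the value of the constant. If $A$ has rank $r$, it only requires $\sigma_k\gtrsim\tau\sqrt{m\vee n}$ and $\bar g_k\gtrsim\tau\sqrt r$. Full rank is allowed, and the other singular values may be repeated or hidden in the noise. Under the assumptions of the theorem, $\omega_t\lesssim\tau\sqrt t\,\|x\|/\bar g_k$, which is the rate of \cite{KX}. Taking $t=\log(m/\alpha)$ gives simultaneous coverage $1-\alpha$ for all components of $u_k$.

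The last theorem shows that both terms of the width are needed, and that a Hilbert--Schmidt gap condition is needed too. Call a set $\cC=\cC(\tilde A^1,\tilde A^2)$ \emph{honest} if it contains $(\sigma,|\langle u,x\rangle|)$ with probability at least $0.9$ for every matrix and each of its singular triples.

\begin{thm}\label{lower}
Let $\cC$ be honest, and let $A$ and $\sigma_k$ be as above.

{\rm (i)} If $\tau\|C_k\|_2\le1$, then, with probability at least $1/2$, the diameter of the section $\{a:(\sigma_k,a)\in\cC\}$ is $\gtrsim\omega_1$.

{\rm (ii)} If $F_k^2:=\sum_{j\in J,\,j\le n}d_j^{-2}>0$, then, whatever the value of $a_k$ is,
$$
\PP\{(\sigma_k,0)\in\cC\}\ge0.81\Big(1-\frac{8}{\tau^2F_k^2}\Big).
$$
\end{thm}

For square $A$ we have $F_k^2\le\|C_k\|_2^2\le2F_k^2+(2\sigma_k)^{-2}$. Hence, for square matrices with $\sigma_k\gtrsim\tau$, the gap condition of Theorem~\ref{width} is necessary up to a constant. We do not claim its necessity for other shapes, nor optimal constants in Theorems~\ref{cover}--\ref{lower}.

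\section{Proofs of the main results}

The upper bounds rest on two lemmas. The first says that the effect of Gaussian noise on the rank of a linear pencil can be undone by a correction whose size does not depend on the dimension. It extends the conditioning argument behind the classical bound of Theorem~\ref{smin}(i). Over $\C$, Klartag \cite{Kl} proved a bound of this kind for zero sets of holomorphic maps. The argument below also works over $\R$.

\begin{lem}\label{pencil}
Let $\cM(Z)=\cM(0)+\sum_{i=1}^pF_iZG_i$ take values in $\K^{N\times n}$, $N\ge n$, where $F_i,G_i$ are fixed matrices. Suppose that $\dim\ker\cM(0)\ge r$, and let $Z$ be a noise of level $\tau$. Then there is a random matrix $\Delta$ such that $\dim\ker\cM(Z-\Delta)\ge r$ and $\|\Delta\|$ is stochastically dominated by the norm of a $p(N-n+r)\times pr$ noise of level $\tau$.
\end{lem}

\begin{proof}
Fix an $r$-dimensional subspace $\mathcal N\subset\ker\cM(0)$. Let $P$ be the orthogonal projector onto $\sum_iG_i\mathcal N$; its rank is at most $pr$. The matrix $Z_0=Z(I-P)$ is independent of $ZP$, and $\cM(Z_0)$ vanishes on $\mathcal N$. We can therefore choose, as a measurable function of $Z_0$, a subspace $\mathcal N_1\subset\ker\cM(Z_0)^*$ of dimension $N-n+r$. Let $P_1$ be the orthogonal projector onto $\sum_iF_i^*\mathcal N_1$, and put $\Delta=P_1ZP$. Then
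$$
Z-\Delta=Z_0+(I-P_1)ZP .
$$
For $w\in\mathcal N_1$ we have $w^*F_i(I-P_1)=0$ for all $i$, and so $w^*\cM(Z-\Delta)=w^*\cM(Z_0)=0$. Thus $\cM(Z-\Delta)$ has rank at most $n-r$. Conditionally on $Z_0$, the variable $\|\Delta\|$ is distributed as the norm of a $\operatorname{rank}P_1\times\operatorname{rank}P$ noise.
\end{proof}

The second lemma follows a real point in a spectral gap while the noise is switched on. We use random characteristics, a method developed for local laws; see \cite{vSW} and the references there. On the real axis it turns out that the traces of the first, second and fourth powers of the resolvent satisfy a closed system of inequalities, in which the dimension does not appear.

Let $Z_t$ be an $n\times n$ matrix Brownian motion such that $Z_1$ is a noise of level $1$. We consider $H_t=H_0+W_t$ in two cases:
\begin{itemize}
\item[(a)] $H_0\in\K^{n\times n}$ is Hermitian, $W_t=(Z_t+Z_t^*)/\sqrt2$, and $\langle\cdot\rangle=\tr$;
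\item[(b)] $H_0=\Lambda(M)$ with $M\in\K^{n\times n}$, $W_t=\Lambda(Z_t)$, and $\langle\cdot\rangle=\frac12\tr$.
\end{itemize}

\begin{lem}\label{flow}
Let $\gamma\in(0,1)$, let $z_0\in\R\setminus\spec(H_0)$, and put $G_0=(H_0-z_0I)^{-1}$. Suppose that $\langle G_0^2\rangle\le1-\gamma$ and $\|G_0\|\le\delta$. Then, with probability at least $1-C_\gamma\delta$, there is $z_1\in\R\setminus\spec(H_1)$ with the following properties. The matrix $H_1$ has as many eigenvalues above $z_1$ as $H_0$ has above $z_0$, and $G_1=(H_1-z_1I)^{-1}$ satisfies
$$
|z_1-z_0+\langle G_0\rangle|\le1,\quad|\langle G_1\rangle-\langle G_0\rangle|\le1,\quad\langle G_1^2\rangle\le\frac5\gamma,\quad\|G_1\|\le\frac12 .
$$
\end{lem}

\begin{proof}
We may assume that $\delta$ is small in terms of $\gamma$. Let $z_t$ solve $\dot z_t=-\langle G_t\rangle$, where $G_t=(H_t-z_tI)^{-1}$, and put $f_q(t)=\langle G_t^q\rangle$. Let $\zeta$ be the first time when $f_2=5/\gamma$ or $f_4=\delta$ or $t=1$. Note that $f_4(0)\le\delta^2$. On $[0,\zeta]$ we have $\|G_t\|^4\le2f_4\le2\delta$, so $\|G_t\|\le1/2$ and $f_6\le f_4$. In particular, $z_t$ is well defined there and no eigenvalue crosses it.

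Let $W$ be an independent copy of $W_1$. A direct computation gives
$$
\E_W\big[WG_t^lW\big]=f_l\,I+\Theta(G_t^l).
$$
Here $\Theta=0$ if $\K=\C$. If $\K=\R$, then $\Theta$ is the identity map in case (a), and it keeps the two off-diagonal blocks in case (b). In case (b) we used that the two diagonal blocks of any function of $\Lambda(M+Z_t)$ have equal traces. The map $\Theta$ contracts all Schatten norms, so $|\langle G_t^j\Theta(G_t^l)\rangle|\le\langle|G_t|^{j+l}\rangle$ by H\"older's inequality.

By It\^o's formula, the drift of $f_q$ is
$$
\frac q2\sum_{j=1}^{q+1}\E_W\big\langle G_t^jWG_t^{q+2-j}W\big\rangle-qf_1f_{q+1}
=\frac q2\sum_{j=2}^{q}f_jf_{q+2-j}+e_q,
$$
where $|e_q|\le\frac{q(q+1)}2\langle|G_t|^{q+2}\rangle$. The martingale part of $df_q$ is $-q\langle G_t^{q+1}dW_t\rangle$, and its quadratic variation grows at rate at most $2q^2f_{2q+2}$. We shall also use $\langle|G_t|^3\rangle^2\le f_2f_4$. All the following estimates are made on $[0,\zeta]$.

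The drift of $f_4$ is at most $6f_2f_4+10f_6\le(30/\gamma+10)f_4$. By Gronwall's inequality, $\E f_4(\zeta)\lesssim_\gamma\delta^2$. Hence $f_4(\zeta)<\delta$ with probability at least $1-C_\gamma\delta$.

The drift of $f_2$ is at most $f_2^2+3\delta\le(f_2+\gamma/2)^2$. Put $y=(f_2+\gamma/2)^{-1}$. This is a convex function of $f_2$, so its drift is at least $-1$. Its martingale part has quadratic variation $\lesssim_\gamma\delta$, and $y(0)\ge1+\gamma/2$. By Doob's inequality, $y(\zeta)\ge\gamma/4$ with probability at least $1-C_\gamma\delta$. On this event $f_2(\zeta)<4/\gamma$.

On the intersection of these two events, $\zeta=1$. Finally, the drift of $f_1$ is bounded in absolute value by $(5\delta/\gamma)^{1/2}\le1/2$, and its quadratic variation is at most $2\delta$. Therefore $\sup_{t\le\zeta}|f_1(t)-f_1(0)|\le1$ with probability at least $1-8\delta$. Since $z_1=z_0-\int_0^1f_1\,dt$, all the claims follow.
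\end{proof}

For the lower bounds we use the second moment method, as in the study of spiked matrices \cite{MRZ,PWBM}. Let $\beta=1$ for $\K=\R$ and $\beta=2$ for $\K=\C$. Let $E$ be a bounded random matrix independent of $X$, and let $E'$ be an independent copy of $E$. If $\PP_0$ and $\PP_1$ are the laws of $M+X$ and $M+E+X$, then
\begin{equation}\label{chi}
\chi:=\int\Big(\frac{d\PP_1}{d\PP_0}\Big)^2d\PP_0=\E\exp\Big(\frac{\beta\operatorname{Re}\langle E,E'\rangle}{\tau^2}\Big).
\end{equation}
By the Cauchy--Schwarz inequality, the total variation distance between $\PP_0$ and $\PP_1$ is at most $\frac12\sqrt{\chi-1}$, and
\begin{equation}\label{cs}
\int f\,d\PP_0\ge\chi^{-1}\Big(\int f\,d\PP_1\Big)^2\qquad\text{for }0\le f\le1.
\end{equation}

\begin{proof}[\bf Proof of Theorem~\ref{sharp}]
The case of deficient $M$ is trivial. Write $M=U\Sigma V^*$, where $\Sigma=\diag(s_1,\dots,s_n)$, $s_j=s_j(M)$, the matrix $V$ is unitary, and $U$ has orthonormal columns.

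(i) Let $\varepsilon_1,\dots,\varepsilon_n$ be independent and uniform on $\{\varepsilon\in\K:|\varepsilon|=1\}$. Put
\begin{equation}\label{prior}
F^2=\sum_js_j^{-2},\qquad w=(\varepsilon_js_j^{-1/2})_{j\le n},\qquad E=-F^{-2}\,U(w\otimes w)V^*.
\end{equation}
Since $w^*\Sigma^{-1}w=F^2$, we have $(M+E)V\Sigma^{-1}w=0$. Thus $M+E$ is always deficient. The inner product $\langle E,E'\rangle$ is distributed as $|S|^2/F^4$, where $S=\sum_j\varepsilon_j/s_j$.

Let $\xi$ be an independent scalar noise of level $1$. For every $b\in\K$,
$$
\E e^{\operatorname{Re}(b\varepsilon_j)}\le e^{|b|^2/(2\beta)}=\E e^{\operatorname{Re}(b\xi)} .
$$
We apply first the identity and then the inequality. Since $\kappa(M)=\tau F$, this gives
$$
\chi=\E\exp\Big(\frac{\sqrt2\,\beta\operatorname{Re}(\xi S)}{\tau F^2}\Big)\le\E\exp\Big(\frac{\beta|\xi|^2}{\kappa(M)^2}\Big)=\Big(1-\frac2{\kappa(M)^2}\Big)^{-\beta/2}.
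$$
It remains to use \eqref{cs} with $f=1-\varphi$, for which $\int f\,d\PP_1\ge1-\alpha$.

(ii) From the observed matrix $\tilde M$ we form the Hermitian matrix
$$
H=\frac{U^*\tilde MV+V^*\tilde M^*U}{\sqrt2\,\tau}.
$$
Define the deterministic quantities
$$
H_0=\frac{\sqrt2}{\tau}\Sigma,\quad z_0=\frac{\gamma s_1}{\sqrt2\,\tau},\quad G_0=(H_0-z_0I)^{-1},\quad z_*=z_0-\tr G_0,\quad D=\frac{40}\gamma .
$$
Since $\mathcal R(M)\le1$, we may assume that $z_0\ge4D$. Writing $G_*=(H-z_*I)^{-1}$, we let $\varphi$ be the indicator of the event
\begin{equation}\label{test}
H\succ z_*I,\qquad\tr G_*^2\le D,\qquad z_*+\tr G_*\ge z_0-D .
\end{equation}

Suppose first that $\tilde M=M+X$. Then $H$ is distributed as $H_1$ in case (a). We have $H_0-z_0I\succeq(1-\gamma/2)H_0$ and $\tr H_0^{-2}=\kappa(M)^2/2\le(1-\gamma)^2$. Consequently,
$$
\tr G_0^2\le\frac{(1-\gamma)^2}{(1-\gamma/2)^2}\le1-\frac\gamma2,\qquad\|G_0\|\le\frac{\sqrt2\,\tau}{s_1}.
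$$
Apply Lemma~\ref{flow} with $\gamma/2$ in place of $\gamma$. On its event, $H-z_1I\succeq2I$ and $|z_1-z_*|\le1$, so that $0\prec G_*\preceq2G_1$. These matrices commute. Hence $\tr G_*^2\le4\tr G_1^2\le D$ and
$$
|\tr G_*-\tr G_0|\le|z_1-z_*|\tr(G_*G_1)+1\le\frac{20}\gamma+1\le D .
$$
Thus \eqref{test} holds with probability at least $1-C_\gamma\tau/s_1$.

Suppose now that $\tilde M=M_0+X$ with $M_0$ deficient. Choose a unit vector $e$ with $M_0Ve=0$. In an orthonormal basis that starts with $e$,
$$
H=\begin{pmatrix}\xi_0&(b+g)^*\\b+g&H_\perp\end{pmatrix}.
$$
Here $b$ is deterministic, $g$ is a noise vector of level $1$, $\xi_0$ is a centered Gaussian variable of variance at most $2$, and $\xi_0,g,H_\perp$ are independent. Let $G_\perp=(H_\perp-z_*I)^{-1}$. On the event \eqref{test}, Cauchy interlacing gives $\tr G_\perp\ge\tr G_*-\|G_*\|$ and
\begin{equation}\label{minor}
H_\perp\succ z_*I,\qquad\tr G_\perp^2\le D,\qquad z_*+\tr G_\perp\ge z_0-2D\ge z_0/2 .
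\end{equation}
Moreover, the Schur complement of $H_\perp-z_*I$ is positive, that is,
$$
(b+g)^*G_\perp(b+g)<\xi_0-z_* .
$$
Condition on a matrix $H_\perp$ that satisfies \eqref{minor}. By Anderson's inequality, translation does not increase the Gaussian measure of a centered ellipsoid. The probability of the last event is therefore at most its value for $b=0$. This value is at most
$$
\PP\big\{\xi_0-(g^*G_\perp g-\tr G_\perp)>z_0/2\,\big|\,H_\perp\big\}\le\frac{4(2+2D)}{z_0^2}
$$
by Chebyshev's inequality. Hence $\alpha(\varphi)\lesssim_\gamma\tau/s_1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{smin}]
Part (i) is Lemma~\ref{pencil} for $\cM(Z)=M+Z$ and $p=r=1$.

For (ii), let $U$ be as in the previous proof. Since $s_1(M+X)\ge s_1(U^*M+U^*X)$, we may assume that $M$ is square. We may also take $\tau=1$. Use case (b) of Lemma~\ref{flow} with $z_0=\gamma s_1/2$, where $s_j=s_j(M)$. The eigenvalues of $H_0$ are $\pm s_j$, and $|\pm s_j-z_0|\ge(1-\gamma/2)s_j$. Therefore $\|G_0\|\le2/s_1$ and
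$$
\langle G_0^2\rangle\le\frac{\kappa(M)^2}{(1-\gamma/2)^2}\le1-\frac\gamma2,\qquad
\langle G_0\rangle=\sum_j\frac{z_0}{s_j^2-z_0^2}\le\Big(1-\frac\gamma2\Big)z_0 .
$$
With probability at least $1-C_\gamma/s_1$, the matrix $\Lambda(M+X)$ has $n$ eigenvalues above a point $z_1\ge\gamma z_0/2-1$. This means that $s_1(M+X)\ge\gamma^2s_1/4-1$. It follows that the median of $s_1(M+X)$ is at least $\gamma^2s_1/4-C_\gamma$, with a new constant; for $s_1\lesssim_\gamma1$ this is trivial. The function $s_1$ is $1$-Lipschitz with respect to $\|\cdot\|_2$, and Gaussian concentration around the median completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{pseudo}]
By Theorem~\ref{smin}(i), each eigenvalue of $A$ lies outside $\hat S$ with probability at most $e^{-t}/n$. This proves the first claim.

With probability at least $1-e^{-t}/2$ we have $\|X\|\lesssim\tau(\sqrt n+\sqrt t)$. Then $\hat S$ lies in the disc of radius $\|A\|+C\tau(\sqrt n+\sqrt t)$. The part of this disc outside the right-hand side of \eqref{incl} contains a $\tau$-net of itself with at most $e^{C\bar t}$ points. Apply Theorem~\ref{smin}(ii) at each point of the net, with $t$ replaced by a large multiple of $\bar t$. If $C_\gamma$ in \eqref{incl} is large enough, then, with probability at least $1-e^{-t}/2$, we get $s_1(\tilde A-zI)>2\tau\sqrt{\bar t}$ on the net. As this function of $z$ is $1$-Lipschitz, \eqref{incl} follows.

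The last claim is Theorem~\ref{sharp}(i) for the test that rejects when $z\notin S(\tilde A)$.
\end{proof}

From now on $\K=\R$. Let $\Pi$ be the orthogonal projector of $\R^{m+n}$ onto the first $m$ coordinates, and put
$$
\Gamma(Z)=\Pi Z(I-\Pi)+(I-\Pi)Z\Pi .
$$
Then $\|\Gamma(Z)\|\le\|Z\|$, and we may write $Y=B+\Gamma(Z)$, where $Z$ is a square noise of level $\tau$. The next lemma explains how the doubled matrix detects the value of a quadratic form.

\begin{lem}\label{double}
Let $S$ be a square matrix with one-dimensional kernel. Let $\theta$ and $w$ be unit vectors spanning $\ker S$ and $\ker S^*$, and put $R=S^+$, $\psi=\langle K\theta,w\rangle$. If $\psi=0$, then $\dim\ker\cD(S,K)=2$. If $\psi\ne0$, then $\dim\ker\cD(S,K)=1$ and
\begin{equation}\label{pinv}
\cD(S,K)^+=\begin{pmatrix}R&-RKR\\0&R\end{pmatrix}+\frac1\psi\begin{pmatrix}-RK\theta\\\theta\end{pmatrix}\otimes\begin{pmatrix}w\\-R^*K^*w\end{pmatrix}.
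\end{equation}
In the latter case $s_2(\cD(S,K))=\|\cD(S,K)^+\|^{-1}$.
\end{lem}

\begin{proof}
The vector $(\theta,0)$ is always in the kernel. A further kernel vector, which can be taken of the form $(y,\theta)$, exists if and only if $K\theta$ is in the range of $S$, that is, if and only if $\psi=0$.

Let $\psi\ne0$. The kernel of the adjoint is then spanned by $(0,w)$, and the right-hand side of \eqref{pinv} vanishes on this vector. For $f_2\perp w$, consider the system
$$
Sy_1+Ky_2=f_1,\qquad Sy_2=f_2,\qquad y_1\perp\theta .
$$
The second equation gives $y_2=Rf_2+b\theta$ with a scalar $b$. The first one is solvable only for $b=\langle f_1-KRf_2,w\rangle/\psi$, and then $y_1=R(f_1-Ky_2)$. This is \eqref{pinv}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{cover}]
Let $a=|\langle u,x\rangle|$ and $\theta=(u,v)/\sqrt2$. Then $(B-\sigma I)\theta=0$ and $\langle Q_a\theta,\theta\rangle=0$. Hence $\dim\ker\cD(B-\sigma I,Q_a)\ge2$. This follows from Lemma~\ref{double} if $\sigma$ is simple, and it is obvious otherwise.

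Apply Lemma~\ref{pencil} to $\cM(Z)=\cD(B-\sigma I+\Gamma(Z),Q_a)$, with $p=4$ and $r=2$. The norm of an $8\times8$ noise exceeds $\tau(2\sqrt8+\sqrt{2t})$ with probability at most $e^{-t}$; see \cite{Ve}. We obtain a matrix $\Delta$ such that
\begin{equation}\label{event}
\dim\ker\cD\big(Y-\sigma I-\Gamma(\Delta),Q_a\big)\ge2,\qquad\PP\{\|\Delta\|\le\rho_t\}\ge1-e^{-t}.
\end{equation}
For $\lambda\ne0$, the matrices $\cD(S,\lambda K)$ and $\cD(S,K)$ are similar. Therefore $s_2(\cD(Y-\sigma I,\lambda Q_a))\le\|\Delta\|$ for all $\lambda\ne0$, and for $\lambda=0$ by continuity.
\end{proof}

The noise $\Xi=\diag(\Gamma(Z),\Gamma(Z))$ in the doubled matrix has repeated blocks and zero blocks, so Theorem~\ref{smin} does not apply to it directly. Lemma~\ref{pencil} allows us to compare it with an i.i.d.\ noise.

\begin{lem}\label{compare}
Let $M$ be a fixed square matrix of size $2(m+n)$ such that $\tau^2\sum_{j\ge2}s_j(M)^{-2}\le1/8$. Then, for all $t\ge1$, with probability at least $1-e^{-t}$,
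$$
s_2(M+\Xi)\ge\frac{s_2(M)}{16}-D_0\tau\sqrt t,
$$
where $D_0$ is an absolute constant.
\end{lem}

\begin{proof}
Partition the matrices into $4\times4$ blocks of sizes $m,n,m,n$. Let $Z'$ be an independent noise of level $\tau$ and of the same size as $M$. Define $\Xi'(Z')$ by placing $Z'_{12}$, $Z'_{21}$, $-Z'_{12}$, $-Z'_{21}$ in the positions $(1,2)$, $(2,1)$, $(3,4)$, $(4,3)$, and $\sqrt2Z'_{ij}$ in every other position $(i,j)$. Then $W=\Xi+\Xi'(Z')$ is a noise of level $\sqrt2\tau$.

Let $L$ be the span of the right singular vectors of $M$ that belong to $s_j(M)$, $j\ge2$. At level $\sqrt2\tau$ we have $\kappa(M|_L)\le1/2$. By the Courant--Fischer formula and Theorem~\ref{smin}(ii), with probability at least $1-e^{-t}/2$,
$$
s_2(M+W)\ge s_1\big((M+W)|_L\big)\ge\frac{s_2(M)}{16}-C\tau\sqrt t .
$$

Now condition on $Z$. Choose $E$ such that $\|E\|=s_2(M+\Xi)$ and $\dim\ker(M+\Xi-E)\ge2$. Apply Lemma~\ref{pencil} to the pencil $M+\Xi-E+\Xi'(Z')$, with $p=16$ and $r=2$. With probability at least $1-e^{-t}/2$, it yields
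$$
s_2(M+W)\le\|E\|+\|\Xi'(\Delta)\|\le s_2(M+\Xi)+C\tau\sqrt t .
$$
The two bounds together prove the lemma.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{width}]
We choose a large absolute constant $D_1$, then a larger one $D_2$, and finally a small $c$. Note that $\rho_t\le8\tau\sqrt t$.

We first localize $\sigma$. Suppose that $e:=|\sigma-\sigma_k|$ lies in $[D_1\tau\sqrt t,\bar g_k/2]$. The matrix $M=\cD(B-\sigma I,0)$ satisfies
$$
s_2(M)=e,\qquad\tau^2\|M^{-1}\|_2^2\le\frac{2\tau^2}{e^2}+8\tau^2\|C_k\|_2^2\le\frac18 .
$$
By Lemma~\ref{compare}, the inequality $s_1(Y-\sigma I)=s_2(M+\Xi)\ge e/32$ fails with probability at most $\exp(-e^2/(32D_0\tau)^2)$. Sum these probabilities over the points $\sigma$ with $e=D_1\tau\sqrt t+j\tau\le\bar g_k/2$, $j=0,1,\dots$. For large $D_1$, the sum is at most $e^{-t}/2$.

We have $T(\sigma,a)\ge s_1(Y-\sigma I)$, and both functions are $1$-Lipschitz in $\sigma$. Hence, with probability at least $1-e^{-t}/2$, every $(\sigma,a)\in\cC_t$ with $|\sigma-\sigma_k|\le\bar g_k/2$ satisfies
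\begin{equation}\label{local}
|\sigma-\sigma_k|\le D_1\tau\sqrt t,\qquad T(\sigma_k,a)\le(D_1+8)\tau\sqrt t .
\end{equation}

Next we study the doubled matrix without noise. Put $Q=Q_{a_k}$ and
$$
h=D_2\tau\sqrt t,\quad b=a_k\omega_t+\tau^2t\varsigma^2,\quad\lambda_0=\frac h{D_2^2\,b},\quad K_\mu=\mu\lambda_0Q+h\Pi .
$$
Here $b>0$, and $h\le\bar g_k/2$ if $c$ is small. Since $Q_a=Q+(a_k^2-a^2)\Pi$, the following holds:
\begin{equation}\label{family}
\text{if }|a^2-a_k^2|\ge D_2^2\,b,\text{ then }\frac{h}{a_k^2-a^2}\,Q_a=K_\mu\text{ for some }\mu\in[-1,1].
\end{equation}
Choose the signs so that $x=a_ku_k+y$ with $y\perp u_k$, and let $\theta=(u_k,v_k)/\sqrt2$. The nonzero block of $Q$ equals
$$
y\otimes y+a_k(u_k\otimes y+y\otimes u_k)-a_k^2\sum_{j\in J}u_j\otimes u_j .
$$
The vectors $C_k(u_j,0)$, $j\in J$, are mutually orthogonal and have norms at most $1/d_j$. It follows that $\|C_k(y,0)\|\le\varsigma$, that $\|C_kQ\theta\|\le a_k\varsigma$, and that
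$$
\|C_kQC_k\|\le\varsigma^2+\frac{2a_k\varsigma}{\bar g_k}+\frac{a_k^2}{d^2}\le\frac b{\tau^2t},\qquad
\|C_kQC_k\|_2\le\varsigma^2+\frac{2a_k\varsigma}{\bar g_k}+a_k^2\eta\le\frac b{\tau^2\sqrt t}.
$$
For $|\mu|\le1$ we therefore have $\langle K_\mu\theta,\theta\rangle=h/2$ and
$$
\|C_kK_\mu\theta\|\le\frac1{D_2}+\frac h{\bar g_k}\le1,\quad
\|C_kK_\mu C_k\|\le\frac1h+\frac h{\bar g_k^2},\quad
\tau\|C_kK_\mu C_k\|_2\le\frac1{D_2}+\frac c2 .
$$
Let $M_\mu=\cD(B-\sigma_kI,K_\mu)$. Formula \eqref{pinv}, with $w=\theta$ and $R=C_k$, gives
$$
\|M_\mu^+\|\le\frac6h,\qquad\tau\|M_\mu^+\|_2\le2c+\frac5{D_2}\le\frac1{\sqrt8}.
$$
Apply Lemma~\ref{compare} three times, with $4t$ in place of $t$. With probability at least $1-e^{-t}/2$,
\begin{equation}\label{three}
s_2\big(\cD(Y-\sigma_kI,K_\mu)\big)\ge\frac h{96}-2D_0\tau\sqrt t,\qquad\mu\in\{-1,0,1\}.
\end{equation}

It remains to pass from three values of $\mu$ to all of them. Take $\Delta$ from \eqref{event} for the triple $(\sigma_k,u_k,v_k)$, and assume that $\|\Delta\|\le\rho_t$. Put $S=Y-\sigma_kI-\Gamma(\Delta)$. For large $D_2$, \eqref{three} implies that $s_2(\cD(S,K_\mu))\ge h/100$ for $\mu\in\{-1,0,1\}$. Hence $\dim\ker S\le1$, while \eqref{event} shows that $S$ is singular.

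Let $\tilde\theta$ and $\tilde w$ be unit null vectors of $S$ and $S^*$. By Lemma~\ref{double} and \eqref{event}, $\langle Q\tilde\theta,\tilde w\rangle=0$. Thus $\langle K_\mu\tilde\theta,\tilde w\rangle$ does not depend on $\mu$. It is nonzero, because $s_2(\cD(S,K_0))>0$. By \eqref{pinv}, $\cD(S,K_\mu)^+$ is then a matrix polynomial in $\mu$ of degree at most $2$. Lagrange interpolation at $-1,0,1$ bounds its norm on $[-1,1]$ by $\frac54\cdot\frac{100}h$. In view of \eqref{family},
$$
T(\sigma_k,a)\ge\frac h{125}-\rho_t>(D_1+8)\tau\sqrt t\qquad\text{whenever }|a^2-a_k^2|\ge D_2^2\,b .
$$

The three events that we used hold together with probability at least $1-2e^{-t}$. On their intersection, \eqref{local} forces
$$
|a-a_k|\max\{a_k,|a-a_k|\}\le|a^2-a_k^2|<D_2^2\,b\le D_2^2(a_k\omega_t+\omega_t^2).
$$
Therefore $|a-a_k|\le2D_2^2\,\omega_t$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{lower}]
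For two copies, \eqref{chi} holds with $\tau^2/2$ in place of $\tau^2$.

(i) Assume that $a_k=\langle u_k,x\rangle$, and write $x_j=\langle u_j,x\rangle$. The hypothesis implies $\tau^2\sum_{j\in J}d_j^{-2}\le1$, and in particular $\tau\le d$. Let $\delta$ be a small absolute constant. Consider a vector $(h_j)_{j\in J}$ such that
\begin{equation}\label{small}
\sum_{j\in J}h_j^2d_j\le\delta\tau .
\end{equation}
Then $\|h\|^2\le\delta$. Define
$$
u=\frac1{N_1}\Big(u_k+\sum_{j\in J}h_ju_j\Big),\qquad v=\frac1{N_2}\Big(v_k+\sum_{j\in J,\,j\le n}h_jv_j\Big),
$$
where $N_1\ge N_2\ge1$ make these vectors unit. Put $r_1=\sigma_ku-Av$, $r_2=\sigma_kv-A^*u$, and
$$
E=r_1\otimes v+u\otimes r_2-\langle r_1,u\rangle\,u\otimes v .
$$
Since $\langle r_1,u\rangle=\langle r_2,v\rangle$, the triple $(\sigma_k,u,v)$ is a singular triple of $A+E$. Its parameter is
$$
a=N_1^{-1}\Big|a_k+\sum_{j\in J}h_jx_j\Big| .
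$$
As $d_j=\sigma_k$ for $j>n$, condition \eqref{small} gives $\sigma_k|N_1^{-1}-N_2^{-1}|\le\delta\tau/2$. Hence, in the bases $(u_j)$ and $(v_j)$ respectively, the coordinates of $r_1$ and $r_2$ satisfy
\begin{equation}\label{coord}
|(r_i)_k|\le\delta\tau/2,\qquad|(r_i)_j|\le2d_j|h_j|\quad(j\in J),
\end{equation}
and all other coordinates vanish. Recall that $\omega_1\le\tau\varsigma+2a_k\tau^2\eta$. We distinguish two cases, according to a large constant $D=D(\delta)$.

Suppose that $a_k\tau^2\eta<D\tau\varsigma$. Take $h_j=\pm\delta\tau x_j/(\varsigma d_j^2)$, with a common sign. Then $\sum h_j^2d_j^2=\delta^2\tau^2$. So \eqref{small} holds, and $\|E\|_2\lesssim\delta\tau$ by \eqref{coord}. The two resulting values of $a$ are $|a_k\pm\delta\tau\varsigma|/N_1$. If $a_k\ge\delta\tau\varsigma$, they differ by $2\delta\tau\varsigma/N_1$. Otherwise, the larger one exceeds $a_k$ by at least $\delta\tau\varsigma/2$. For one of the signs we thus have $|a-a_k|\ge\delta\tau\varsigma/2\gtrsim\omega_1$.

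Suppose that $a_k\tau^2\eta\ge D\tau\varsigma$. Take $h_j=\varepsilon_j\tau(\delta/\eta)^{1/2}d_j^{-2}$, with independent random signs $\varepsilon_j$. Then
$$
\|h\|^2=\delta\tau^2\eta,\qquad\Big(\sum h_j^4d_j^4\Big)^{1/2}=\delta\tau^2,\qquad\sum h_j^2x_j^2\le\delta\tau^2\varsigma^2 .
$$
Condition \eqref{small} follows from $\sum d_j^{-3}\le\eta(\sum d_j^{-2})^{1/2}$. We have
$$
a_k-a\ge\frac{a_k\|h\|^2}4-\Big|\sum h_jx_j\Big| .
$$
If $D$ is large, Chebyshev's inequality shows that $a_k-a\ge\delta a_k\tau^2\eta/8\gtrsim\omega_1$ with probability at least $0.99$.

To bound $\chi$ in this case, let primes refer to an independent copy of the signs. By \eqref{small} and \eqref{coord}, the inner product of $r_1$ or $r_1'$ with $u$ or $u'$ is at most $3\delta\tau$ in absolute value. The same holds for $r_2,r_2'$ and $v,v'$. Expanding $\langle E,E'\rangle$, we get
$$
|\langle E,E'\rangle|\le|\langle r_1,r_1'\rangle|+|\langle r_2,r_2'\rangle|+C\delta^2\tau^2 .
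$$
The numbers $N_1,N_2$ do not depend on the signs. So, up to a term bounded by $\delta^2\tau^2$, each $\langle r_i,r_i'\rangle$ is a linear combination of the signs $\varepsilon_j\varepsilon_j'$. By \eqref{coord}, its coefficient vector has norm at most $4\delta\tau^2$. Such sums are subgaussian, and therefore $\chi\le1+C\delta$.

In both cases, for small $\delta$, the total variation distance between $\PP_0$ and $\PP_1$ is at most $0.1$. Consider the event that $\cC$ contains a point $(\sigma_k,a)$ with $|a-a_k|\gtrsim\omega_1$. By honesty, it has $\PP_1$-probability at least $0.89$, and hence $\PP_0$-probability at least $0.79$. Also $(\sigma_k,a_k)\in\cC$ with $\PP_0$-probability at least $0.9$. This proves (i).

(ii) We may assume that $\tau^2F_k^2>8$. Split $\{j\in J:j\le n\}$ according to the sign of $\sigma_j-\sigma_k$. One of the two parts, say $J_0$, satisfies $F^2:=\sum_{j\in J_0}d_j^{-2}\ge F_k^2/2$. In the singular bases, the corresponding block of $A$ is $\sigma_kI\pm\diag(d_j)_{j\in J_0}$. As in \eqref{prior}, add to this block the matrix $\mp F^{-2}w\otimes w$, where $w_j=\varepsilon_jd_j^{-1/2}$.

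The new block is symmetric and has the eigenvalue $\sigma_k$. So $\sigma_k$ is a multiple singular value of the perturbed matrix, and this matrix has a singular triple $(\sigma_k,u,v)$ with $u\perp x$. By honesty, $\PP_1\{(\sigma_k,0)\in\cC\}\ge0.9$. The computation in the proof of Theorem~\ref{sharp}(i) gives
$$
\chi^{-1}\ge1-\frac4{\tau^2F^2}\ge1-\frac8{\tau^2F_k^2},
$$
and the claim follows from \eqref{cs}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag}
J.~Agterberg.
\newblock Statistical inference for linear functions of eigenvectors with small eigengaps.
\newblock {\em arXiv preprint arXiv:2308.02480}, 2023.

\bibitem{BBvH}
A.~S. Bandeira, M.~T. Boedihardjo, and R.~van Handel.
\newblock Matrix concentration inequalities and free probability.
\newblock {\em Inventiones Mathematicae}, 234:419--487, 2023.

\bibitem{BDW}
Z.~Bao, X.~Ding, and K.~Wang.
\newblock Singular vector and singular subspace distribution for the matrix denoising model.
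\newblock {\em The Annals of Statistics}, 49(1):370--392, 2021.

\bibitem{BC}
C.~Bordenave and M.~Capitaine.
\newblock Outlier eigenvalues for deformed i.i.d.\ random matrices.
\newblock {\em Communications on Pure and Applied Mathematics}, 69(11):2131--2194, 2016.

\bibitem{BGS}
A.~Bykhovskaya, V.~Gorin, and S.~Sodin.
\newblock How weak are weak factors? Uniform inference for signal strength in signal plus noise models.
\newblock {\em arXiv preprint arXiv:2507.18554}, 2025.

\bibitem{CCF}
Y.~Chen, C.~Cheng, and J.~Fan.
\newblock Asymmetry helps: eigenvalue and eigenvector analyses of asymmetrically perturbed low-rank matrices.
\newblock {\em The Annals of Statistics}, 49(1):435--458, 2021.

\bibitem{CWC}
C.~Cheng, Y.~Wei, and Y.~Chen.
\newblock Tackling small eigen-gaps: fine-grained eigenvector estimation and inference under heteroscedastic noise.
\newblock {\em arXiv preprint arXiv:2001.04620}, 2020.

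\bibitem{GKMC}
P.~Guggenberger, F.~Kleibergen, S.~Mavroeidis, and L.~Chen.
\newblock On the asymptotic sizes of subset Anderson--Rubin and Lagrange multiplier tests in linear instrumental variables regression.
\newblock {\em Econometrica}, 80(6):2649--2666, 2012.

\bibitem{HSW}
X.~Hu, Z.~Song, and X.~Wu.
\newblock Least singular values of Gaussian matrices with deterministic shifts.
\newblock {\em arXiv preprint arXiv:2610.27008}, 2026.

\bibitem{Kl}
B.~Klartag.
\newblock Eldan's stochastic localization and tubular neighborhoods of complex-analytic sets.
\newblock {\em arXiv preprint arXiv:1702.02315}, 2017.

\bibitem{KLN}
V.~Koltchinskii, M.~L\"offler, and R.~Nickl.
\newblock Efficient estimation of linear functionals of principal components.
\newblock {\em The Annals of Statistics}, 48(1):464--490, 2020.

\bibitem{KX}
V.~Koltchinskii and D.~Xia.
\newblock Perturbation of linear forms of singular vectors under Gaussian noise.
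\newblock In {\em High Dimensional Probability VII}, pages 397--423. Birkh\"auser, 2016.

\bibitem{LCPC}
G.~Li, C.~Cai, H.~V. Poor, and Y.~Chen.
\newblock Minimax estimation of linear functions of eigenvectors in the face of small eigen-gaps.
\newblock {\em arXiv preprint arXiv:2104.03298}, 2021.

\bibitem{Mal}
A.~N. Malyshev.
\newblock A formula for the 2-norm distance from a matrix to the set of matrices with multiple eigenvalues.
\newblock {\em Numerische Mathematik}, 83:443--454, 1999.

\bibitem{MRZ}
A.~Montanari, D.~Reichman, and O.~Zeitouni.
\newblock On the limitation of spectral methods: from the Gaussian hidden clique problem to rank one perturbations of Gaussian tensors.
\newblock In {\em Advances in Neural Information Processing Systems}, 2015.

\bibitem{PWBM}
A.~Perry, A.~S. Wein, A.~S. Bandeira, and A.~Moitra.
\newblock Optimality and sub-optimality of PCA I: spiked random matrix models.
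\newblock {\em The Annals of Statistics}, 46(5):2416--2451, 2018.

\bibitem{Sch}
J.~R. Schott.
\newblock Optimal bounds for the distributions of some test criteria for tests of dimensionality.
\newblock {\em Biometrika}, 71(3):561--567, 1984.

\bibitem{vSW}
P.~von Soosten and S.~Warzel.
\newblock Random characteristics for Wigner matrices.
\newblock {\em arXiv preprint arXiv:1906.10677}, 2019.

\bibitem{TE}
L.~N. Trefethen and M.~Embree.
\newblock {\em Spectra and Pseudospectra}.
\newblock Princeton University Press, 2005.

\bibitem{Ve}
R.~Vershynin.
\newblock Introduction to the non-asymptotic analysis of random matrices.
\newblock {\em arXiv preprint arXiv:1011.3027}, 2010.

\bibitem{Wo}
C.~Wormell.
\newblock Sampling pseudospectrum for data-driven matrices.
\newblock {\em arXiv preprint arXiv:2605.15234}, 2026.

\end{thebibliography}
\end{document}
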